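\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\risk}{\mathcal{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\argmin}{argmin}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
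\newtheorem{remark}{Remark}

\begin{document}

\title[The price of heavy tails under convex constraints]{The price of heavy-tailed errors for least squares under convex constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $n$ observations have a mean vector in a closed convex set. With Gaussian errors, least squares has two optimality properties on every such set. Its variance is at most a constant times the minimax risk (Kur, Putterman and Rakhlin), and no estimator improves on it everywhere by more than a constant factor (Chatterjee). We determine what remains of these properties when the errors have only $p\geq2$ moments.

Both constants are replaced by $n^{1/p}$, the size of the largest error. The variance of any convex penalized least squares estimator is at most $Cn^{1/p}$ times the Gaussian minimax risk. For i.i.d.\ errors with a standard regularity property, no estimator improves on it everywhere by more than $Cn^{1/p}$. For Student errors with $p>2$ degrees of freedom, both bounds are attained on a polytope inside the unit cube.

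The proofs rest on a multiplier inequality for convex sets of small local entropy. It also shows that, on every convex set, heavy tails raise the minimax risk by a factor of at most $Cn^{1/p}$. The exponent is again optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and problems}
We observe
\begin{equation}\label{eq:model}
Y=\theta+\xi\in\R^n,\qquad \theta\in\Theta,
\end{equation}
where $\Theta$ is a nonempty closed convex set and $\xi$ has independent mean-zero coordinates. Given a convex lower semicontinuous penalty $\pen:\Theta\to[0,\infty)$, possibly zero, the least squares estimator (LSE) is
\begin{equation}\label{eq:lse}
\hat\theta=\Pi(Y),\qquad \Pi(y)=\argmin_{v\in\Theta}\Big\{\tfrac12|y-v|^2+\pen(v)\Big\}.
\end{equation}
This covers fixed design regression over any convex class, including isotonic and convex regression, as well as the fitted values of the Lasso. Write $\risk(\tilde\theta,\theta)=\E_\theta|\tilde\theta-\theta|^2$ for the risk of an estimator $\tilde\theta$, and $\mm_\gamma(\Theta)$ for the minimax risk under standard normal errors.

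The LSE need not be minimax. Even with normal errors, its maximal risk can be of order $\sqrt n\,\mm_\gamma(\Theta)$ \cite{Cha}. For normal errors, however, two weaker properties hold for every $\Theta$, with universal constants.
\begin{enumerate}
\item[(V)] The variance $\E_\theta|\hat\theta-\E_\theta\hat\theta|^2$ is at most $C\mm_\gamma(\Theta)$. Any failure of minimaxity is therefore caused by bias. This is due to Kur, Putterman and Rakhlin \cite{KPR}.
\item[(A)] For every estimator $\tilde\theta$ there is $\theta\in\Theta$ with $\risk(\hat\theta,\theta)\leq C\risk(\tilde\theta,\theta)$. This admissibility theorem is due to Chatterjee \cite{Cha}. It was extended to convex penalties in \cite{CGZ}, and \cite{KPR} gives a short proof.
\end{enumerate}
The proofs use Gaussian concentration. It is noted in \cite{KPR} that (V) extends to errors with the same concentration for Lipschitz functions. No law with polynomial tails has that property, and to our knowledge the following two questions have been open for every finite $p$.

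\begin{question}\label{q:var}
If the errors have only $p$ moments, by how much can the variance of the LSE exceed $\mm_\gamma(\Theta)$?
\end{question}

\begin{question}\label{q:adm}
Is the LSE still admissible up to a constant under such errors? If not, by what factor can it be beaten at every point of $\Theta$?
\end{question}

Existing work on heavy tails addresses other quantities. Han and Wellner \cite{HW} and Kuchibhotla and Patra \cite{KP} find worst-case rates for the LSE under entropy conditions in random design. A lower bound of that type concerns one regression function, and it does not separate bias from variance. Minimax rates under general constraints have been studied with repeated observations \cite{PPN} and with a random design \cite{LN}. In \eqref{eq:model} each coordinate is observed once, and a large error can be indistinguishable from signal. This suggests a third question.

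\begin{question}\label{q:minimax}
By how much can heavy tails raise the minimax risk of a convex set?
\end{question}

The largest error is of order $n^{1/p}$. Treating this as the noise level suggests the factor $n^{2/p}$ in all three questions. For sparse vectors, which do not form a convex set, the minimax risk does grow by that factor up to a logarithm \cite{CCNT}. We show that convexity halves the exponent:
\begin{itemize}
\item The variance of the LSE is at most $Cn^{1/p}\mm_\gamma(\Theta)$, and this order is attained (Theorems \ref{thm:var} and \ref{thm:lower}).
\item For Student errors with $p>2$ degrees of freedom, and for similar laws, the best constant in (A) has exact order $n^{1/p}$ (Theorem \ref{thm:adm}).
\item The minimax risk grows by a factor of at most $Cn^{1/p}$, which is optimal up to $\sqrt{\log n}$ (Theorem \ref{thm:minimax}).
\end{itemize}

Informally, the reason is the following. Suppose that $\Theta$ allows a move of size $a$ in whichever coordinate receives the largest error. The average of $a$ such moves is a unit move in each of $a$ coordinates. By convexity these averages lie in $\Theta$, so $\mm_\gamma(\Theta)\gtrsim a$. The largest error thus changes the least squares criterion by about $n^{1/p}\mm_\gamma(\Theta)$ at most. Strong convexity converts a change in the criterion into a \emph{squared} distance. The difficulty is that each move may carry a much longer displacement in other directions, and that errors of all sizes act at once.

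Section \ref{sec:mult} states the multiplier inequality that deals with both points. Section \ref{sec:lse} answers Questions \ref{q:var} and \ref{q:adm}, and Section \ref{sec:minimax} treats Question \ref{q:minimax}. The main proofs are in Section \ref{sec:proofs}, and three lemmas are proved in Section \ref{sec:remaining}.

\subsection{Notation}
We write $|\cdot|$ and $|\cdot|_1$ for the Euclidean and $\ell_1$ norms, $B(x,r)$ for a closed Euclidean ball, and $\#A$ for cardinality. For a random variable or vector $X$, put $\|X\|_q=(\E|X|^q)^{1/q}$ and $\Var X=\E|X-\E X|^2$. The centered truncation of $\xi$ at level $b$ is denoted by $\xi^{b}$:
\[
\xi_i^{b}=\xi_i\ind_{|\xi_i|\leq b}-\E\,\xi_i\ind_{|\xi_i|\leq b}.
\]
For a law $\nu$ on $\R$, let $\mm_\nu(S)=\inf_{\tilde\theta}\sup_{\theta\in S}\risk(\tilde\theta,\theta)$ when the errors are i.i.d.\ with law $\nu$. The standard normal law is $\gamma$. Unless stated otherwise, the constants $C,c>0$ and those in $\lesssim,\gtrsim,\asymp$ depend only on the parameters $p,\kappa,K$ introduced below.

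\section{A multiplier inequality for convex sets}\label{sec:mult}

The errors need not be identically distributed.

\begin{assumption}\label{ass:tail}
The variables $\xi_1,\dots,\xi_n$ are independent, with $\E\xi_i=0$ and $\E\xi_i^2\leq1$. For some $p\geq2$ and $\kappa>0$,
\[
\E\,\xi_i^2\ind_{|\xi_i|>x}\leq\kappa x^{2-p}\qquad\text{for all }x\geq1\text{ and all }i.
\]
\end{assumption}

The last condition holds if $\E|\xi_i|^p\leq\kappa$. For $p>2$ it also holds, with a suitable $\kappa$, if $\Prob(|\xi_i|>x)\lesssim x^{-p}$.

The size of a convex set is measured by its local entropy, as in the work of Le Cam and Birg\'e. See \cite{Ney} for its role in the Gaussian version of \eqref{eq:model}.

\begin{definition}
Let $d\geq1$. A convex set $S\subset\R^n$ satisfies $(F_d)$ if, for every $x\in S$, each subset of $S\cap B(x,2\sqrt d)$ whose points are more than $\sqrt d$ apart has at most $e^d$ elements.
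\end{definition}

By Fano's inequality, $(F_d)$ holds with $d\lesssim1+\mm_\gamma(S)$; see Lemma \ref{lem:fano}.

\begin{theorem}\label{thm:mult}
Suppose Assumption \ref{ass:tail} holds. Let $S$ be a compact convex set satisfying $(F_d)$, with $0\in S\subset B(0,R)$. Put $\beta=(n/d)^{1/p}\vee1$. For every $b\geq1$ there is a random variable $G\geq0$ with
\begin{equation}\label{eq:G}
\|G\|_2\lesssim R\sqrt d+n^{1/p}d+R^2b^{-1/2}
\end{equation}
such that, for every $L\geq d$ and every $V\subset S$ with $1\leq\#V\leq e^L$,
\begin{equation}\label{eq:mult}
\Big\|\Big(\max_{v\in V}|\ip{\xi}{v}|-G\Big)_+\Big\|_4\lesssim bR\sqrt L+\beta L.
\end{equation}
\end{theorem}

\begin{remark}
For $L\asymp d$ and any $\eta>0$, the theorem gives
\[
\big\|\max_{v\in V}|\ip{\xi}{v}|\big\|_2\leq\eta R^2+C_\eta\, n^{1/p}d.
\]
The largest error is multiplied by the entropy level $d$, and not by the radius $R$. The condition on $S$ matters here. If $V$ consists of the coordinate vectors scaled by $R$, the maximum is $R\max_i|\xi_i|$. This can exceed $R^2$ until $R^2$ reaches $n^{2/p}$.
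\end{remark}

\begin{remark}
Han and Wellner \cite[Theorem 1]{HW} bound a multiplier process by integrating, over the level sets of the multipliers, a bound for the unweighted process on a smaller sample. We use this device in \eqref{eq:layer}. In their theorem the bound on smaller samples is a hypothesis. Here it has to be derived from convexity and $(F_d)$ alone. This is done in Proposition \ref{prop:spike}, after a subspace of dimension $O(d)$ has been factored out.
\end{remark}

\section{Convex penalized least squares}\label{sec:lse}

A law $\nu$ on $\R$ is said to satisfy \eqref{eq:KL} if its translates $\nu_a$ obey
\begin{equation}\label{eq:KL}\tag{KL}
\mathrm{KL}(\nu_a\,\|\,\nu)\leq Ka^2\qquad\text{for all }a\in\R.
\end{equation}
This is the usual condition for minimax lower bounds \cite[Chapter 2]{Tsy}. By Taylor's formula it holds for normal and Student laws, whose log-densities have bounded second derivatives.

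\subsection{Upper bound for the variance}

\begin{theorem}\label{thm:var}
Suppose Assumption \ref{ass:tail} holds, and let $\nu$ be any law satisfying \eqref{eq:KL}. Fix $\Theta$, $\pen$ and $\theta\in\Theta$. Put $\bar\theta=\E_\theta\hat\theta$ and $t^2=\Var_\theta\hat\theta$. Then
\[
t^2\lesssim n^{1/p}\,\mm_\nu\big(\Theta\cap B(\bar\theta,10t)\big).
\]
In particular, $\sup_{\theta\in\Theta}\Var_\theta\hat\theta\lesssim n^{1/p}\,\mm_\gamma(\Theta)$.
\end{theorem}

The law $\nu$ only serves as a benchmark. The errors themselves may be discrete, and $\Theta$ may be unbounded.

\subsection{Lower bound for the variance}

The next result shows that fluctuations of the largest error pass into the LSE at \emph{every} parameter value of an easy model.

\begin{theorem}\label{thm:lower}
Let $n\geq3$, and let the errors be i.i.d.\ with mean zero and variance at most one. Let $M,M'$ be independent copies of $\max_{i\leq N}\xi_i$, where $N=\lfloor n/3\rfloor$. Suppose that $\Prob(M-M'\geq h)\geq q$ for some $h,q>0$. Then there are a polytope $\Theta\subset\R^n$ and a linear estimator $\tilde\theta$ such that the unpenalized LSE satisfies
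\[
\Var_\theta\hat\theta\geq\big(\sqrt{qh/2}-3\big)_+^2
\quad\text{while}\quad \risk(\tilde\theta,\theta)\leq2,
\qquad\text{for all }\theta\in\Theta.
\]
Moreover $\mm_\gamma(\Theta)\leq2$, and $\Theta\subset[-1,1]^n$ if $h\leq4N$.
\end{theorem}

We apply this to two kinds of errors. The first kind is the three-point law
\begin{equation}\label{eq:three}
\Prob(\xi_i=n^{1/p})=\Prob(\xi_i=-n^{1/p})=\frac1{2n},\qquad \Prob(\xi_i=0)=1-\frac1n.
\end{equation}
It has $\E|\xi_i|^p=1$, so it satisfies Assumption \ref{ass:tail} with $\kappa=1$. The second kind is any fixed law with mean zero and variance at most one such that, for some $p>2$ and $c_1,c_2>0$,
\begin{equation}\label{eq:pareto}
c_1x^{-p}\leq\Prob(|\xi_1|>x)\leq c_2x^{-p}\qquad\text{for }x\geq1.
\end{equation}

\begin{corollary}\label{cor:lower}
Let the errors be i.i.d.\ as in \eqref{eq:three} with $p\geq2$, or as in \eqref{eq:pareto}. For all large $n$ there is a polytope $\Theta\subset[-1,1]^n$ on which $\mm_\gamma(\Theta)\leq2$, a linear estimator has risk at most $2$, and the unpenalized LSE has
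\[
\inf_{\theta\in\Theta}\Var_\theta\hat\theta\geq c\,n^{1/p}.
\]
In the second case $c$ also depends on $c_1$ and $c_2$.
\end{corollary}

\begin{proof}
For \eqref{eq:three}, take $h=n^{1/p}$. The independent events $\{M=h\}$ and $\{M'\leq0\}$ have probabilities bounded away from zero.

For \eqref{eq:pareto}, take $h=(2c_2N)^{1/p}$. After replacing $(\xi,\Theta)$ by $(-\xi,-\Theta)$ if necessary, we have $\Prob(\xi_1>2h)\geq c_1(2h)^{-p}/2\geq c/N$. Hence $\Prob(M>2h)\geq1-e^{-c}$. The union bound gives $\Prob(M'\leq h)\geq1/2$. In both cases Theorem \ref{thm:lower} applies with $q$ bounded away from zero.
\end{proof}

\subsection{The admissibility constant}

Let the errors be i.i.d.\ with law $\mu$. Define $A_n(\mu)$ as the infimum of all $A$ with the following property: for every $\Theta\subset\R^n$, every penalty and every estimator $\tilde\theta$, some $\theta\in\Theta$ satisfies $\risk(\hat\theta,\theta)\leq A\,\risk(\tilde\theta,\theta)$. Property (A) says that $\sup_nA_n(\gamma)<\infty$.

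\begin{theorem}\label{thm:adm}
If $\mu$ satisfies Assumption \ref{ass:tail} and \eqref{eq:KL}, then $A_n(\mu)\lesssim n^{1/p}$. If $\mu$ also satisfies \eqref{eq:pareto}, then
\[
A_n(\mu)\asymp n^{1/p}\qquad\text{as }n\to\infty,
\]
with constants depending on $\mu$. In particular, this holds for the standardized Student law with $p>2$ degrees of freedom.
\end{theorem}

\begin{remark}
Some condition like \eqref{eq:KL} is needed for the upper bound. For uniform errors and $\Theta$ the line of constant vectors, the midrange beats the LSE everywhere by a factor of order $n$.
\end{remark}

\subsection{Consequences for the LSE}

On the negative side, no finite number of moments is enough for (V) or (A). This remains so for uniformly bounded classes and very smooth error densities. Part of the loss is variance, so removing the bias of the LSE does not repair it.

On the positive side, the loss is only the first power of the largest error. If the risk of the LSE exceeds $Cn^{1/p}\mm_\gamma(\Theta)$, the excess is due to bias. Where the LSE is unbiased, its risk is at most $Cn^{1/p}\mm_\gamma(\Theta)$. This applies, for example, at $\theta=0$ when $\Theta$, the penalty and the errors are symmetric.

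\section{Minimax risk under heavy tails}\label{sec:minimax}

Let $\mm_{p,\kappa}(\Theta)$ be the minimax risk when the supremum is taken over $\theta\in\Theta$ and over all error laws that satisfy Assumption \ref{ass:tail}.

\begin{theorem}\label{thm:minimax}
For every nonempty closed convex $\Theta\subset\R^n$,
\[
\mm_{p,\kappa}(\Theta)\lesssim n^{1/p}\,\mm_\gamma(\Theta).
\]
If $n\geq2$, $\kappa\geq1$ and $\Theta$ is the $\ell_1$ ball of radius $n^{1/p}$, then
\[
\mm_{p,\kappa}(\Theta)\gtrsim n^{1/p}(\log n)^{-1/2}\,\mm_\gamma(\Theta).
\]
\end{theorem}

We do not know which of the two bounds gives the exact worst case. The proof uses Lemma \ref{lem:fano} and the covering bound \eqref{eq:cover} from Section \ref{sec:prelim}.

\begin{proof}
If $\diam\Theta<1$, a constant estimator suffices by Lemma \ref{lem:fano}. Otherwise $\Theta$ satisfies $(F_d)$ with $d\lesssim\mm_\gamma(\Theta)$. Put $r^2=9n^{1/p}d$. Let $\mathcal N$ be a maximal subset of $\Theta$ whose points are more than $r$ apart, and let $\tilde\theta$ be a point of $\mathcal N$ nearest to $Y$.

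Fix $\theta\in\Theta$ and $\theta'\in\mathcal N$ with $|\theta'-\theta|\leq r$. By convexity, the sets
\[
V_j=\{2^{-j}(x-\theta):x\in\mathcal N,\ |x-\theta|\leq2^jr\},\qquad j\geq1,
\]
lie in $S=(\Theta-\theta)\cap B(0,r)$. A ball of radius $r/3\geq\sqrt d$ contains at most one point of $\mathcal N$, so \eqref{eq:cover} gives $\log\#V_j\lesssim dj$. Theorem \ref{thm:mult} with $b=1$ yields
\[
\max_{v\in V_j}|\ip{\xi}{v}|\leq G+G_j,\qquad \|G\|_2\lesssim r^2,\qquad\|G_j\|_4\lesssim jr^2.
\]
Let $J\geq1$ be the least integer with $|\tilde\theta-\theta|\leq2^Jr$. Since $|Y-\tilde\theta|\leq|Y-\theta'|$,
\[
|\tilde\theta-\theta|^2\leq r^2+2\ip{\xi}{\tilde\theta-\theta'}\leq r^2+4\cdot2^J(G+G_J).
\]
If $J\geq2$, the left side exceeds $4^{J-1}r^2$, and so $2^Jr^2\leq22(G+G_J)$. Therefore
\[
\E4^J\leq4+\frac{44^2\,\E G^2}{r^4}+\sum_{j\geq2}4^j\,\Prob(44G_j\geq2^jr^2)\lesssim1+\sum_{j\geq2}j^44^{-j}\lesssim1.
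\]
This proves the upper bound.

Now let $\Theta$ be the $\ell_1$ ball of radius $h=n^{1/p}$. The unpenalized LSE satisfies $|\hat\theta-\theta|^2\leq4h\max_i|\xi_i|$, so $\mm_\gamma(\Theta)\lesssim h\sqrt{\log n}$. Take the errors \eqref{eq:three} and the uniform prior on $he_1,\dots,he_n$, where $e_i$ are the coordinate vectors. For $i<j$, the observation $Y=h(e_i+e_j)$ arises from $(\theta,\xi)=(he_i,he_j)$ and from $(\theta,\xi)=(he_j,he_i)$. Each has probability at least $1/(2en^2)$. The two losses of any estimator add up to at least $h^2$. Summing over pairs gives $\mm_{p,\kappa}(\Theta)\gtrsim h^2$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Preliminaries}\label{sec:prelim}

Condition $(F_d)$ passes to translates and convex subsets. Suppose $S$ satisfies it, $x\in S$ and $s\geq\sqrt d$. Contracting towards $x$ shows that a subset of $S\cap B(x,2s)$ with points more than $s$ apart has at most $e^d$ elements. So $S\cap B(x,2s)$ is covered by $e^d$ balls of radius $s$ with centers in $S$. By iteration, the part of $S$ in any ball of radius $r$ is covered by
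\begin{equation}\label{eq:cover}
\exp\big(Cd\log(2+r/s)\big)\quad\text{balls of radius }s,\qquad s\geq\sqrt d.
\end{equation}
The following three lemmas are proved in Section \ref{sec:remaining}.

\begin{lemma}\label{lem:fano}
Let $\nu$ satisfy \eqref{eq:KL} and let $S$ be convex. Then $\mm_\nu(S)\gtrsim(1\wedge\diam S)^2$, and $S$ satisfies $(F_d)$ for some $d\lesssim1+\mm_\nu(S)$.
\end{lemma}

\begin{lemma}\label{lem:subspace}
Let $S\ni0$ be a compact convex set satisfying $(F_d)$. There is a linear subspace $H$ with $\dim H\leq Cd$ and $\dist(v,H)\leq Cd$ for all $v\in S$.
\end{lemma}

\begin{lemma}\label{lem:quotient}
Let $S$ and $H$ be as in Lemma \ref{lem:subspace}, and let $Q$ be the orthogonal projection onto $H^\perp$. The part of $QS$ in any ball of radius $r$ is covered by $\exp(Cd\log(2+r/\sqrt d))$ balls of radius $3\sqrt d$.
\end{lemma}

We also record some consequences of Assumption \ref{ass:tail}. For $x\geq1$,
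\begin{equation}\label{eq:tail}
\Prob(|\xi_i|>x)\leq\kappa x^{-p}\wedge x^{-2},\qquad
\E\max_i\xi_i^2\leq x^2+n\kappa x^{2-p}.
\end{equation}
The choice $x=n^{1/p}$ gives $\|\max_i|\xi_i|\|_2\lesssim n^{1/p}$. Since $n\beta^{-p}\leq d$,
\[
\sum_i\E|\xi_i|\ind_{|\xi_i|>\beta}\leq\kappa\beta d,\qquad
\sum_i\E\xi_i^2\ind_{|\xi_i|>\beta}\leq\kappa\beta^2d.
\]
By independence it follows that
\begin{equation}\label{eq:trunc}
\|\xi-\xi^\beta\|_2\lesssim\beta\sqrt d,\qquad\big\|\,|\xi-\xi^\beta|_1\big\|_2\lesssim\beta d\leq n^{1/p}d.
\end{equation}

\subsection{Proof of Theorem \ref{thm:mult}}

Fix $H$ and $Q$ as above, and let $P$ be the orthogonal projection onto $H$. The set $Z=QS$ is compact and convex, and
\[
\rho:=\max_{z\in Z}|z|\leq R\wedge Cd.
\]
Split each $z\in Z$ as $z=z^\flat+z^\sharp$, where $z_i^\sharp=z_i\ind_{|z_i|\geq8}$. The main step is to bound the mass that $z^\sharp$ can place on a random set of coordinates. We do this by averaging independent maximizers, in the manner of Maurey's empirical method \cite{Pis}.

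\begin{proposition}\label{prop:spike}
Let $I\subset\{1,\dots,n\}$ contain each index independently, with probability at most $\pi\in(0,1]$. Put $k=n\pi$. Then
\[
\E\sup_{z\in Z}\sum_{i\in I}|z_i^\sharp|\lesssim d\,\big(k\wedge k^{1/(2p)}\big)+R^2\pi^{3/4}.
\]
\end{proposition}

\begin{proof}
For $a\in\{8,16,32,\dots\}$ put $n_a=\E\max_{z\in Z}\#\{i\in I:|z_i|\geq a\}$.

\smallskip\noindent\textbf{(Step 1)} We claim that
\begin{equation}\label{eq:count}
a\,n_a\lesssim d\log(2+d/a)+\pi R^2.
\end{equation}
Let $z=z(I)\in Z$ attain the maximum in the definition of $n_a$, and put $z^0=\E z\in Z$ and $m=a/8$. Call an index $i$ \emph{good} if $\E z_i^2\leq m$. At most $\rho^2/m$ indices are not good, and they contribute at most $\pi\rho^2/m$ to $n_a$. Let $n_a'$ be the contribution of the good indices.

Take independent copies $(I_1,z^1),\dots,(I_m,z^m)$ of $(I,z)$, and set
\[
U=\bigcup_{l\leq m}I_l,\qquad \zeta=\frac1m\sum_{l\leq m}z^l-z^0\in Z-z^0.
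\]
For a good $i$ and $j\leq m$, let $E_{ij}$ be the event that
\[
\Big|\sum_{l\neq j}(z_i^l-z_i^0)\Big|\leq2m,\qquad
|z_i^l|<a\ \text{ for all }l\neq j,\qquad
\Big|\sum_{l\neq j}(z^l-z^0)\Big|\leq3\rho\sqrt m.
\]
By Chebyshev's inequality, the three conditions fail with probabilities at most $1/4$, $1/64$ and $1/9$. So $\Prob(E_{ij})\geq1/2$. Also, $E_{ij}$ is independent of $(I_j,z^j)$.

Call the pair $(i,j)$ \emph{successful} if $E_{ij}$ occurs, $i\in I_j$ and $|z_i^j|\geq a$. The expected number of successful pairs is at least $mn_a'/2$. By the second condition in $E_{ij}$, each $i$ belongs to at most one successful pair. If $(i,j)$ is successful, then $i\in U$ and
\[
m|\zeta_i|\geq a-\sqrt m-2m\geq5m,\qquad m|\zeta|\leq3\rho\sqrt m+2\rho\leq5\rho\sqrt m.
\]
With the deterministic set $D=(Z-z^0)\cap B(0,5\rho/\sqrt m)$, we obtain
\begin{equation}\label{eq:pairs}
\tfrac12mn_a'\leq\E\max_{x\in D}\#\{i\in U:|x_i|\geq5\}.
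\end{equation}

By Lemma \ref{lem:quotient} and $\rho\leq Cd$, the set $D$ has a $6\sqrt d$-net $D'\subset D$ with
\[
\log\#D'\lesssim d\log(2+d/m).
\]
If $|x-x'|\leq6\sqrt d$, at most $3d$ indices satisfy $|x_i-x_i'|>4$. Hence
\[
\#\{i\in U:|x_i|\geq5\}\leq3d+X(x'),\qquad X(x'):=\#\{i\in U:|x_i'|\geq1\}.
\]
For fixed $x'\in D'$, at most $25\rho^2/m$ indices have $|x'_i|\geq1$. Each lies in $U$ independently, with probability at most $m\pi$. Thus $\E e^{X(x')}\leq\exp(25(e-1)\pi\rho^2)$. By Jensen's inequality,
\[
\E\max_{x'\in D'}X(x')\leq\log\#D'+43\pi\rho^2.
\]
Inserting this in \eqref{eq:pairs} proves \eqref{eq:count}.

\smallskip\noindent\textbf{(Step 2)} The expectation in the proposition is at most $2\sum_aa\,n_a$. Besides \eqref{eq:count}, we have the trivial bounds
\[
a\,n_a\leq ak,\qquad a\,n_a\leq R^2/a,\qquad n_a=0\ \text{ for }a>\rho.
\]
If $k\leq1$, the first and third of these give $\sum_aa\,n_a\lesssim dk$.

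Let $k>1$. The terms with $a\leq d/k$ sum to at most $2d$, and those with $a\geq1/\pi$ sum to at most $2\pi R^2$. The remaining nonzero terms have $d/k<a\leq Cd$ and $a<1/\pi$. Their number is at most $C\log(ek)$, and also at most $C\log(e/\pi)$. By \eqref{eq:count}, each is at most $C(d\log(ek)+\pi R^2)$. Altogether,
\[
\sum_aa\,n_a\lesssim d\log^2(ek)+R^2\pi\log(e/\pi)\lesssim dk^{1/(2p)}+R^2\pi^{3/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Put
\[
W=\sup_{z\in Z}\sum_i|\xi_i|\ind_{|\xi_i|>b}\,|z_i^\sharp|,\qquad I_\tau=\{i:|\xi_i|>\tau\vee b\}.
\]
Since $|\xi_i|\ind_{|\xi_i|>b}=\int_0^\infty\ind_{i\in I_\tau}\,d\tau$, Proposition \ref{prop:spike} and \eqref{eq:tail} give
\begin{align}\label{eq:layer}
\E W&\leq\int_0^\infty\E\sup_{z\in Z}\sum_{i\in I_\tau}|z_i^\sharp|\,d\tau\\
&\lesssim d\int_0^\infty\Big(\frac n{\tau^{p}}\wedge\frac{n^{1/(2p)}}{\tau^{1/2}}\Big)d\tau+R^2\int_0^\infty(\tau\vee b)^{-3/2}\,d\tau\nonumber\\
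&\lesssim n^{1/p}d+R^2b^{-1/2}.\nonumber
\end{align}

Next we pass to the second moment. Let $W_i$ be defined like $W$ with the $i$-th term deleted. Then $0\leq W-W_i\leq\rho|\xi_i|$. Evaluating each $W_i$ at an almost optimal $z$ for $W$ shows that $\sum_i(W-W_i)\leq W$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} now gives
\[
\Var W\leq\E\sum_i(W-W_i)^2\leq\rho\,\E\big[W\max_i|\xi_i|\big]\lesssim n^{1/p}d\,\|W\|_2.
\]
As $W\leq R|\xi|$ is square integrable, we get $\|W\|_2\lesssim n^{1/p}d+R^2b^{-1/2}$.

For $v\in S$ and $z=Qv$, write
\[
\ip{\xi}{v}=\ip{\xi^b}{z^\sharp}+\ip{\xi^\beta}{z^\flat}+\Big[\ip{P\xi}{v}+\ip{\xi-\xi^b}{z^\sharp}+\ip{\xi-\xi^\beta}{z^\flat}\Big].
\]
We have $|\E\xi_i\ind_{|\xi_i|>b}|\leq1/b$ and $|z^\sharp|_1\leq R^2/8$. So the bracket is bounded in absolute value by
\[
G:=R|P\xi|+W+R^2/b+8|\xi-\xi^\beta|_1.
\]
This variable satisfies \eqref{eq:G}, by \eqref{eq:trunc} and $\E|P\xi|^2\leq\dim H$.

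The first term $\ip{\xi^b}{z^\sharp}$ is sub-Gaussian with parameter $CbR$, by Hoeffding's inequality. The second term $\ip{\xi^\beta}{z^\flat}$ has variance at most $R^2$, and its summands are bounded by $16\beta$. Bernstein's inequality and a union bound show that, for all $x\geq0$,
\[
\max_{v\in V}\big|\ip{\xi^b}{z^\sharp}+\ip{\xi^\beta}{z^\flat}\big|\leq C\big(bR\sqrt{L+x}+\beta(L+x)\big)
\]
with probability at least $1-4e^{-x}$. Integrating gives \eqref{eq:mult}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:var}}

We may assume $t>0$. Put $u=\hat\theta-\bar\theta$, $R=10t$ and $S=(\Theta-\bar\theta)\cap B(0,R)$. Then $\E u=0$, $\E|u|^2=t^2$ and $0\in S$. Since $|u|\geq t$ with positive probability, convexity gives $\diam S\geq t$.

If $t<1$, Lemma \ref{lem:fano} gives $t^2\lesssim\mm_\nu(S)$, and we are done. If $t\geq1$, it shows that $S$ satisfies $(F_d)$ with $d\lesssim\mm_\nu(S)$. So it suffices to bound
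\[
A:=t^2/(n^{1/p}d)
\]
by a constant. We may assume $A\geq400$.

The vector $u$ maximizes over $\Theta-\bar\theta$ the concave function
\[
f(v)=\ip{\xi}{v}-\varphi(v),\qquad \varphi(v)=\tfrac12|v+\bar\theta-\theta|^2+\pen(v+\bar\theta).
\]
By strong concavity,
\begin{equation}\label{eq:strong}
f(u)-f(v)\geq\tfrac12|u-v|^2\qquad\text{for all }v\in\Theta-\bar\theta.
\end{equation}

Take $H,P,Q$ as in the preceding subsection. By \eqref{eq:cover}, $S$ is covered by $e^{Cd}$ balls of radius $t/20\geq\sqrt d$. By Lemma \ref{lem:quotient}, $QS$ is covered by $\exp(Cd\log(2+\rho/\sqrt d))$ balls of radius $3\sqrt d$, where $\rho\leq R\wedge Cd$. Intersecting these covers, we write $S$ as a union of at most $e^L$ nonempty compact cells $S_\alpha$ with
\[
\diam S_\alpha\leq t/10,\qquad\diam QS_\alpha\leq6\sqrt d,\qquad d\leq L\lesssim d\log\Big(2+\frac{t^2}d\wedge d\Big).
\]
The two bounds on $L$ have different uses. The first gives $L\lesssim t^2A^{-1/2}$. The second gives $Ld^{-1/p}\lesssim d$, and hence
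\begin{equation}\label{eq:betaL}
\beta L\lesssim L+n^{1/p}d\lesssim t^2A^{-1/2}.
\end{equation}
Fix $v_\alpha\in S_\alpha$, and put $\Gamma_\alpha=\max_{S_\alpha}f$.

\smallskip\noindent\textbf{(Step 1)} We find deterministic numbers $a_\alpha$ such that
\begin{equation}\label{eq:Fupper}
F:=\max_\alpha|\Gamma_\alpha-a_\alpha|\quad\text{satisfies}\quad\|F\|_2\lesssim t^2A^{-1/12}.
\end{equation}
The function
\[
\Lambda_\alpha(x)=\max_{v\in S_\alpha}\big\{\ip{x}{Q(v-v_\alpha)}-\varphi(v)\big\}
\]
is convex and $6\sqrt d$-Lipschitz. Let $a_\alpha$ be a median of $\Lambda_\alpha(\xi^\beta)$. Splitting $v=v_\alpha+P(v-v_\alpha)+Q(v-v_\alpha)$ gives
\begin{equation}\label{eq:split}
|\Gamma_\alpha-a_\alpha|\leq|\ip{\xi}{v_\alpha}|+2R|P\xi|+6\sqrt d\,|\xi-\xi^\beta|+|\Lambda_\alpha(\xi^\beta)-a_\alpha|.
\end{equation}
The coordinates of $\xi^\beta$ are independent, and each lies in an interval of length $2\beta$. Talagrand's concentration inequality for convex Lipschitz functions \cite[Theorem 7.12]{BLM} gives
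\[
\Prob\big(|\Lambda_\alpha(\xi^\beta)-a_\alpha|>x\big)\leq4\exp\big(-cx^2/(\beta^2d)\big).
\]
So the maximum over $\alpha$ of the last term in \eqref{eq:split} has $L_2$ norm at most $C\beta\sqrt{dL}\leq C\beta L$. We bound the first term by Theorem \ref{thm:mult}, the second by $\E|P\xi|^2\leq Cd$, and the third by \eqref{eq:trunc}. With \eqref{eq:betaL}, for every $b\geq1$,
\[
\|F\|_2\lesssim bR\sqrt L+\beta L+n^{1/p}d+R^2b^{-1/2}\lesssim t^2\big(bA^{-1/4}+b^{-1/2}\big).
\]
The choice $b=A^{1/6}$ gives \eqref{eq:Fupper}.

\smallskip\noindent\textbf{(Step 2)} We show that $\|F\|_2>t^2/10$. Together with \eqref{eq:Fupper}, this bounds $A$ and completes the proof.

Suppose instead that $\|F\|_2\leq t^2/10$. Let $\alpha_*$ maximize $a_\alpha$, and let $v$ be a maximizer of $f$ on the deterministic cell $S_{\alpha_*}$. Then
\begin{equation}\label{eq:near}
\max_Sf-f(v)\leq2F.
\end{equation}
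The event $\{|u|\leq2t,\ F\leq t^2\}$ has probability at least $3/4-1/100$. On it we have $u\in S$, so \eqref{eq:strong} and \eqref{eq:near} give $|u-v|\leq2t$, and therefore $|v|\leq4t$. Since the cell is not random and has diameter at most $t/10$, it follows that $S_{\alpha_*}\subset B(0,5t)$.

Now take any realization of $\xi$. Let $w$ be the point of the segment $[v,u]$ at distance $|u-v|\wedge5t$ from $v$. Then $w\in S$. By \eqref{eq:near}, concavity and \eqref{eq:strong},
\[
2F\geq f(w)-f(v)\geq\tfrac12|u-v|\,\big(|u-v|\wedge5t\big).
\]
Hence $|u-v_{\alpha_*}|\leq t/10+2\sqrt F+4F/(5t)$. The mean minimizes the expected squared distance, so
\[
t\leq\|u-v_{\alpha_*}\|_2\leq t\Big(\frac1{10}+\frac2{\sqrt{10}}+\frac4{50}\Big)<t.
\]
This is a contradiction.\qed

\subsection{Proof of Theorem \ref{thm:lower}}

In Chatterjee's counterexample to minimaxity \cite{Cha}, many short directions bias the estimate of one long direction. Here the short directions pull the long one both ways, and the largest error decides which way.

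Let $I_0,I_+,I_-$ be disjoint sets of $N$ indices. Put $e_0=N^{-1/2}\sum_{i\in I_0}e_i$, $s=\sqrt h/2$, and
\[
\Theta=\conv\big(\{se_0+e_i:i\in I_+\}\cup\{-se_0+e_i:i\in I_-\}\big).
\]
If $h\leq4N$, then $\Theta\subset[-1,1]^n$. The points of $\Theta$ are $ae_0+w$, where $w$ is a probability vector on $I_+\cup I_-$ and $a=s(w(I_+)-w(I_-))$. The estimator $\tilde\theta=\ip{Y}{e_0}e_0$ has risk $\E\ip{\xi}{e_0}^2+|w|^2\leq2$. The same bound holds under normal errors.

Fix $\theta=a_0e_0+w_0\in\Theta$, and put $\xi_0=\ip{\xi}{e_0}$. The LSE $\hat ae_0+\hat w$ maximizes
\[
a\xi_0+\ip{\xi}{w}-\tfrac12(a-a_0)^2-\tfrac12|w-w_0|^2.
\]
Let $M_\pm=\max_{i\in I_\pm}\xi_i$ and $\Delta=M_+-M_-$. For a given $a\in[-s,s]$, the largest value of $\ip{\xi}{w}$ is $(M_++M_-)/2+a\Delta/(2s)$. Also $0\leq\frac12|w-w_0|^2\leq1$. Hence $\hat a$ comes within $1$ of maximizing
\[
a\mapsto a\big(a_0+\xi_0+\Delta/(2s)\big)-a^2/2\qquad\text{on }[-s,s].
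\]
Let $[x]$ denote the point of $[-s,s]$ nearest to $x$. By strong concavity, $\hat a$ is within $\sqrt2$ of $[a_0+\xi_0+\Delta/(2s)]$. So
\[
|\hat a-X|\leq\sqrt2+|\xi_0|,\qquad X:=[a_0+\Delta/(2s)].
\]
Since $h=4s^2$, we have $X=s$ when $\Delta\geq h$, and $X=-s$ when $\Delta\leq-h$. Each event has probability at least $q$, so $\Var X\geq2qs^2=qh/2$. The triangle inequality gives
\[
(\Var_\theta\hat\theta)^{1/2}\geq(\Var\hat a)^{1/2}\geq\sqrt{qh/2}-\sqrt2-1.\qquad\qed
\]

\subsection{Proof of Theorem \ref{thm:adm}}

The lower bound is Corollary \ref{cor:lower}. For the upper bound we follow the idea of \cite{KPR} and look for a point where the LSE is unbiased. They use Brouwer's theorem on compact sets. A variational argument gives an approximate version for every $\Theta$ and every penalty.

Let $\psi(y)\geq0$ be the minimum value in \eqref{eq:lse}. By Moreau's theory \cite{Mor}, $\psi$ is convex and differentiable, $\nabla\psi(y)=y-\Pi(y)$, and both $\Pi$ and $\nabla\psi$ are $1$-Lipschitz. For $\theta\in\R^n$ put $\Psi(\theta)=\E\psi(\theta+\xi)$ and $\bar\theta(\theta)=\E\Pi(\theta+\xi)\in\Theta$. Then $\nabla\Psi(\theta)=\theta-\bar\theta(\theta)$.

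Fix $\theta_0\in\Theta$ and $\eta>0$, and let $\theta$ minimize $\Psi(\theta)+\frac\eta2|\theta-\theta_0|^2$ over $\R^n$. The first-order condition and a comparison with $\theta_0$ give
\[
\theta=\frac{\bar\theta(\theta)+\eta\theta_0}{1+\eta}\in\Theta,\qquad
|\theta-\bar\theta(\theta)|^2=\eta^2|\theta-\theta_0|^2\leq2\eta\Psi(\theta_0).
\]
So the bias of the LSE has infimum zero over $\Theta$.

The function $r(\theta)=\risk(\hat\theta,\theta)^{1/2}$ is $2$-Lipschitz on $\Theta$. Let $\tilde\theta$ be any estimator. We may assume that $\Theta$ is not a single point.

Suppose first that $\inf_\Theta r>0$. Choose $\theta$ with $|\theta-\bar\theta(\theta)|\leq r(\theta)/2$. Then $t^2=\Var_\theta\hat\theta\geq3r(\theta)^2/4$, and so $r\lesssim t$ on $\Theta\cap B(\bar\theta(\theta),10t)$. By Theorem \ref{thm:var} with $\nu=\mu$, this set contains a point $\theta'$ with
\[
\risk(\tilde\theta,\theta')\gtrsim n^{-1/p}t^2\gtrsim n^{-1/p}\risk(\hat\theta,\theta').
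\]

Suppose next that $\inf_\Theta r=0$. Put $\ell=1\wedge(\diam\Theta/3)$ and choose $\theta$ with $r(\theta)\leq\ell$. The set $\Theta$ contains a segment of length $\ell$ starting at $\theta$, and $r\leq3\ell$ on it. By Lemma \ref{lem:fano}, $\tilde\theta$ has risk at least $c\ell^2$ at some point of the segment.\qed

\section{Remaining proofs}\label{sec:remaining}

\subsection{Proof of Lemma \ref{lem:fano}}

We use two standard bounds from \cite[Chapter 2]{Tsy}. Take two points of $S$ at distance $\ell\leq1$. The divergence between their laws is at most $K$, so the sum of the two error probabilities of any test is at least $e^{-K}/2$. Hence $\mm_\nu(S)\gtrsim\ell^2$, which gives the first claim.

Suppose $(F_d)$ fails for some $d\geq1$. Then more than $e^d$ points of some set $S\cap B(x,2\sqrt d)$ are more than $\sqrt d$ apart. Contract them towards $x$ by the factor $\lambda=1\wedge(4\sqrt K)^{-1}$. The new points lie in $S$, are more than $\lambda\sqrt d$ apart, and have divergence at most $d/4$ from the law at $x$. By Fano's inequality, every test among them has error probability at least
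\[
1-\frac{d/4+\log2}{d}>\frac1{20}.
\]
Hence $\mm_\nu(S)\geq\lambda^2d/80$. This gives the second claim.\qed

\subsection{Proof of Lemma \ref{lem:subspace}}

Let $N=\lceil C_1d\rceil$, where $C_1\geq100$ is an absolute constant to be chosen. If $S$ spans a space of dimension less than $N$, take that space as $H$. Otherwise, as in Auerbach's lemma, choose $x_1,\dots,x_N\in S$ spanning a parallelepiped of maximal $N$-dimensional volume. Let $H$ be their span, and put $\rho=\max_{v\in S}\dist(v,H)$. We show that $\rho\leq6N$.

Suppose $\rho>6N$. By maximality, each $x_j$ is at distance at least $\rho$ from the span of the others. So the dual basis $x_1^*,\dots,x_N^*$ of $H$ satisfies $|x_j^*|\leq1/(6N)$. Let $g$ be a standard normal vector in $H$, and put $x_0=(2N)^{-1}\sum_jx_j$. Then
\[
x_0+g=\sum_j\Big(\frac1{2N}+\ip{g}{x_j^*}\Big)x_j.
\]
Since $0\in S$, this point lies in $S$ whenever $|\ip{g}{x_j^*}|\leq1/(2N)$ for all $j$. Each of these events has probability at least $0.99$. By \v{S}id\'ak's inequality \cite{Sid}, the probability of their intersection is at least the product of their probabilities. Thus $\Prob(x_0+g\in S)\geq0.99^N$.

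On the other hand, $\Prob(|g|>4\sqrt N)\leq e^{-9N/2}$. By \eqref{eq:cover}, the set $S\cap B(x_0,4\sqrt N)$ is covered by $e^{C_2d}$ balls of radius $\sqrt N/10\geq\sqrt d$, where $C_2$ is absolute. Bounding the normal density by its maximum shows that each ball contains $x_0+g$ with probability at most $(e/100)^{N/2}\leq e^{-N}$. Therefore
\[
0.99^N\leq e^{-9N/2}+e^{C_2d-N}.
\]
This is false when $C_1$ is large enough.\qed

\subsection{Proof of Lemma \ref{lem:quotient}}

The idea is to cancel the $H$-component of a point by adding a small multiple of another point. A related volume argument appears in lower bounds for Gelfand widths \cite{FPRU}.

Let $B$ be a ball of radius $r$. We may assume that $r>\sqrt d$ and that $B$ meets $QS$. Put $\delta=\sqrt d/r$. The sets
\[
S_B=\{v\in S:Qv\in B\},\qquad D=PS_B
\]
are compact and convex. Let $N\leq Cd$ be the affine dimension of $D$.

We first cover $D$ by at most $(2+4/\delta)^N$ translates of $-\delta D$. This is trivial if $N=0$. Otherwise we measure volume in the affine hull of $D$. By Fubini's theorem,
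\[
\int_D\vol\big(D\cap(2x-D)\big)\,dx=2^{-N}\vol(D)^2.
\]
So for some $x\in D$ the symmetric body $D_0=(D-x)\cap(x-D)$ has volume at least $2^{-N}\vol(D)$; this observation is from \cite{Ste}. Take a maximal family of translates of $\frac\delta2D_0$ with centers in $D$ and disjoint interiors. They lie in $D+\frac\delta2(D-x)$, which has volume $(1+\delta/2)^N\vol(D)$. Hence there are at most $(2+4/\delta)^N$ of them. By maximality, the translates of $\delta D_0\subset\delta x-\delta D$ with the same centers cover $D$.

Fix one set $y-\delta D$ from this cover, and let $v\in S_B$ satisfy $Pv\in y-\delta D$. There is $v'\in S_B$ with $P(v+\delta v')=y$. The point $w=(v+\delta v')/(1+\delta)$ belongs to $S_B$, and
\[
Pw=\frac y{1+\delta},\qquad|Qw-Qv|\leq2\delta r=2\sqrt d.
\]
All these points $w$ have the same projection onto $H$, so they lie in a single ball of radius $r$. By \eqref{eq:cover}, they are covered by $\exp(Cd\log(2+r/\sqrt d))$ balls of radius $\sqrt d$. The corresponding points $Qv$ are covered by the same number of balls of radius $3\sqrt d$. Multiplying by $(2+4r/\sqrt d)^N$ completes the proof.\qed

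\begin{thebibliography}{99}

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem{Cha} S.~Chatterjee. A new perspective on least squares under convex constraint. \emph{Ann. Statist.} 42:2340--2381, 2014.

\bibitem{CGZ} X.~Chen, A.~Guntuboyina and Y.~Zhang. A note on the approximate admissibility of regularized estimators in the Gaussian sequence model. arXiv:1703.00542, 2017.

\bibitem{CCNT} L.~Comminges, O.~Collier, M.~Ndaoud and A.~B. Tsybakov. Adaptive robust estimation in sparse vector model. \emph{Ann. Statist.} 49:1347--1377, 2021.

\bibitem{FPRU} S.~Foucart, A.~Pajor, H.~Rauhut and T.~Ullrich. The Gelfand widths of $\ell_p$-balls for $0<p\leq1$. \emph{J. Complexity} 26:629--640, 2010.

\bibitem{HW} Q.~Han and J.~A. Wellner. Convergence rates of least squares regression estimators with heavy-tailed errors. \emph{Ann. Statist.} 47:2286--2319, 2019.

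\bibitem{KP} A.~K. Kuchibhotla and R.~K. Patra. On least squares estimation under heteroscedastic and heavy-tailed errors. \emph{Ann. Statist.} 50:277--302, 2022.

\bibitem{KPR} G.~Kur, E.~Putterman and A.~Rakhlin. On the variance, admissibility, and stability of empirical risk minimization. arXiv:2305.18508, 2023.

\bibitem{LN} Y.~Li and M.~Neykov. Minimaxity in robust nonparametric regression: from heavy-tailed to sub-Gaussian assumptions. arXiv:2611.17744, 2026.

\bibitem{Mor} J.-J. Moreau. Proximit\'e et dualit\'e dans un espace hilbertien. \emph{Bull. Soc. Math. France} 93:273--299, 1965.

\bibitem{Ney} M.~Neykov. On the minimax rate of the Gaussian sequence model under bounded convex constraints. arXiv:2201.07329, 2022.

\bibitem{PPN} T.~Peng, A.~Prasadan and M.~Neykov. Robust mean estimation under star-shaped constraints with heavy-tailed noise. arXiv:2604.05063, 2026.

\bibitem{Pis} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle} 1980--1981, Exp.~5, \'Ecole Polytechnique, 1981.

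\bibitem{Sid} Z.~\v{S}id\'ak. Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.} 62:626--633, 1967.

\bibitem{Ste} S.~Stein. The symmetry function in a convex body. \emph{Pacific J. Math.} 6:145--148, 1956.

\bibitem{Tsy} A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\end{thebibliography}

\end{document}
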